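# Spectra of unilateral tridiagonal operators: the rate of convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be a bilateral tridiagonal operator with almost periodic diagonal. Arveson proved that the eigenvalue distributions of its unilateral $n\times n$ compressions converge weakly to the spectral distribution of $T$. We bound the error for every such $T$, and we find the optimal rate when the diagonal is $v(x+n\alpha)$, with $v$ real analytic and $\alpha$ any irrational number.

In that case the number of eigenvalues below $E$ differs from its predicted value by $O(\Delta(n))$, uniformly in $E$ and $x$. Here $\Delta(n)$ is the classical sum of partial quotients that bounds the discrepancy of the multiples of $\alpha$. This order is attained, on average over the energy, if and only if the energies that are not subcritical have positive measure.

In particular, the almost Mathieu operator attains it exactly when its coupling is at least $1$ in modulus. This includes the discretized harmonic oscillator of Arveson's paper. The precise statements are Theorems 5.1 and 5.3.

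## 1. Introduction

When the Hamiltonian of a particle on the line is discretized for numerical work, the result is an operator on $\ell^2(\mathbb Z)$,
$$Te_n=e_{n-1}+d_ne_n+e_{n+1},\tag{1.1}$$
whose diagonal $d$ is real and almost periodic. In the basic examples
$$d_n=v(x+n\alpha),\tag{1.2}$$
where $v$ is a real function on $\mathbb T=\mathbb R/\mathbb Z$ and $\alpha$ is irrational. The choice $v(x)=2\lambda\cos2\pi x$ gives the almost Mathieu operator, and the harmonic oscillator corresponds to $\lambda=1$, $x=0$.

What one can compute are the eigenvalues $\lambda^n_1<\dots<\lambda_n^n$ of the compression $T_n$ of $T$ to the span of $e_1,\dots,e_n$. Arveson [2, Theorem 3.4] proved that
$$\frac1n\sum_{j=1}^nf(\lambda_j^n)\longrightarrow\int f\,d\mu,\qquad f\in C_0(\mathbb R),\tag{1.3}$$
where $\mu$ is a probability measure whose support is the spectrum $\Sigma$ of $T$. (The periodic case, which he excludes, is classical.) This measure is the density of states. It has no atoms, and in 1.2 it does not depend on $x$ [5, 9]. Write
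$$N_n(E)=\#\{j:\lambda^n_j\le E\},\qquad N(E)=\mu((-\infty,E]).$$
Then 1.3 says that $N_n-nN=o(n)$, but it gives no indication of how large $n$ must be.

Formula 1.3 has been extended to Følner nets and to much larger classes of operators [1, 6, 18]. Second order terms are known for determinants under Diophantine conditions [10]. For the counting function itself, the closest results known to us are the following.

- Jitomirskaya and Kachkovskiy [13, Section 3] treat potentials that are monotone on $[0,1)$, and hence discontinuous on $\mathbb T$. They bound the error by $O(s+|r|)$ when $n=sq+r$ and $q$ is a continued fraction denominator of $\alpha$. Monotonicity is essential to their argument and to its extension in [14].
- Liang, Wang and Xu [17, Appendix A] obtain the bound $O(n^{1-1/\tau}\log n)$ for almost Mathieu operators whose frequency is Diophantine of exponent $\tau>1$.

We know of no earlier matching lower bound.

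Let $a_k$ be the partial quotients of $\alpha$, and let $q_0=1$, $q_1=a_1,\dots$ be its *denominators*. Put
$$\Delta(n)=a_1+\dots+a_k+\frac n{q_k},\qquad q_k\le n<q_{k+1}.\tag{1.4}$$
This is of order $\log n$ when the $a_k$ are bounded, and it is $O(n^{1-1/\tau})$ under the Diophantine condition just mentioned. We will show that for every real analytic $v$ and every irrational $\alpha$,
$$\sup_{x,E}|N_n(E)-nN(E)|\le C_v\,\Delta(n).\tag{1.5}$$
We also characterize, through the complexified Lyapunov exponent, the operators whose error has this order on average over $\mu$. For the harmonic oscillator the conclusion is that, for every irrational $\alpha$ and all $n$,
$$c_\alpha\Delta(n)\le\max_{m\le n}\,\sup_{x,E}|N_m(E)-mN(E)|\le400\,\Delta(n).\tag{1.6}$$
For an arbitrary almost periodic diagonal we bound the error in 1.3 in terms of the almost periods of $d$.

The lower bound is the harder part, since it must cover critical operators, whose Lyapunov exponent vanishes on the spectrum. We show that if the error stays bounded over many scales, then the cross ratios of the Dirichlet solutions are nearly those of points moved by a rigid rotation. This in turn prevents exponential growth at complex phases.

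Several ingredients have precedents. The exchange of two blocks in Proposition 2.2 is used in [13]. Bounded deviations were used to construct a semiconjugacy to a rotation by Jäger and Stark [12]. The identity 3.6 is the one by which Bonahon [7] characterizes Liouville currents. The passage from a measurable conjugacy to complex bounds on a small scale is an idea of Avila and Krikorian [4].

## 2. Almost additive sequences

This section isolates the arithmetic part of the problem. We write $\|s\|$ for the distance from $s$ to $\mathbb Z$, $e(s)=e^{2\pi is}$, and $\operatorname{Var}$ for total variation on $\mathbb T$.

We use the following standard facts [16]. One has $\|q_k\alpha\|\le1/q_{k+1}$ and $q_{k+2}\ge2q_k$. If $q$ is a denominator, then any $q$ consecutive multiples of $\alpha$ are $1/(2q)$-separated and come within $2/q$ of every point. They also satisfy the Denjoy–Koksma inequality
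$$\Big|\sum_{0\le j<q}F(x+j\alpha)-q\int F\Big|\le\operatorname{Var}F.$$
Note also that $\|F(\cdot+s)-F\|_1\le\|s\|\operatorname{Var}F$, that $\Delta$ is nondecreasing, and that $\Delta(n)\ge\log n$.

A sequence of continuous real functions $\Phi_0=0,\Phi_1,\Phi_2,\dots$ on $\mathbb T$ will be called *almost additive*, with constant $B\ge1$, if
$$|\Phi_{n+m}(x)-\Phi_n(x)-\Phi_m(x+n\alpha)|\le B,\qquad\Big|\int\Phi_n\Big|\le B,\qquad\operatorname{Var}\Phi_n\le Bn.\tag{2.1}$$

**Proposition 2.2.** *Let $\Phi$ be almost additive. Let $p_0\le\dots\le p_r\le n$ be denominators and put $p_{r+1}=n$. Suppose that $\operatorname{Var}\Phi_m\le V\max(m,p_0)$ for all $m$. Then*
$$\|\Phi_n\|_\infty\le2\max_{j<p_0}\|\Phi_j\|_\infty+32\sum_{i=0}^r\Big(B+V\frac{p_{i+1}}{p_i}\Big).$$
*In particular, every almost additive sequence satisfies $\|\Phi_n\|_\infty\le96B\Delta(n)$.*

*Proof.* Let $q\ge p_0$ be a denominator and let $m=jq$ with $j\ge1$. Given $s\in\mathbb T$, choose $0\le i<q$ with $\|s-i\alpha\|\le2/q$. Splitting $\Phi_{m+i}$ in the two possible orders gives
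$$|\Phi_m(x+i\alpha)-\Phi_m(x)|\le|\Phi_i(x+m\alpha)-\Phi_i(x)|+2B.$$
Since $\|m\alpha\|\le j/q$, it follows that $\|\Phi_m(\cdot+s)-\Phi_m\|_1\le2B+Vj+2Vj$. Integrating over $s$, we get
$$\|\Phi_{jq}\|_1\le3B+3Vj.\tag{2.3}$$

Fix $x$ and put $\phi(a)=\Phi_a(x)$. Apply the Denjoy–Koksma inequality to $|\Phi_{jq}|$. It shows that the mean of $|\phi(a+jq)-\phi(a)|$ over any $q$ consecutive values of $a$ is at most $4B+4Vj$.

Let $M_q(a)$ be the mean of $\phi$ over $[a,a+q)$. We have just bounded $|M_q(a+jq)-M_q(a)|$. Since $M_q(a+1)-M_q(a)=(\phi(a+q)-\phi(a))/q$, a shift by less than $q$ changes $M_q$ by at most $4B+4V$. Hence for all $m\ge0$,
$$|M_q(a+m)-M_q(a)|\le8B+4V(1+m/q).\tag{2.4}$$

Let $q'\ge q$ be another denominator. The mean of $M_q$ over $[a,a+q')$ equals the mean of $M_{q'}$ over $[a,a+q)$. So 2.4, applied to both $q$ and $q'$, gives
$$|M_{q'}(a)-M_q(a)|\le16(B+Vq'/q).$$

Now pass from $\phi(0)=0$ through $M_{p_0}(0),\dots,M_{p_r}(0)$, then through $M_{p_r}(n),\dots,M_{p_0}(n)$, to $\phi(n)$. The first and last steps together cost at most $2\max_{j<p_0}\|\Phi_j\|_\infty+B$. Adding the other steps gives the first assertion. For the second, take $p_i=q_i$ and $V=B$, and use $q_{i+1}/q_i\le2a_{i+1}$. ∎

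The next result assembles a lower bound from information at single scales. Call a sequence of indices $k_l\to\infty$ *admissible* if one of the following holds:

**(A)** there is $\bar a$ such that $a_{k_l+1},\dots,a_{k_l+l}\le\bar a$ for every $l$;

**(B)** $a_{k_l+1}\to\infty$.

**Proposition 2.5.** *Let $\Phi_n(\cdot,t)$, $0<t<1$, be a measurable family of almost additive sequences with a common constant $B$. Let $\|\cdot\|_1$ be the norm of $L^1(dx\,dt)$. Assume that there are no admissible sequence $k_l$ and constant $M$ such that*
$$\|\Phi_{jq_{k_l}}\|_1\le M\qquad\text{whenever }1\le j\le l.\tag{2.6}$$
*Then there is $c>0$ such that, for all large $n$, all large denominators $q$ and all $x$,*
$$\int\max_{m\le n}\|\Phi_m(\cdot,t)\|_\infty\,dt\ge c\Delta(n),\qquad\int\max_{m\le3q}|\Phi_m(x,t)|\,dt\ge c\Delta(q).$$

*Proof.* We use the assumption with $M=12B$. Case (B) provides $K$ such that, whenever $k\ge K$ and $a_{k+1}\ge K$, we have
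$$\|\Phi_{jq_k}\|_1>12B\tag{2.7}$$
for some $j\le K$. Case (A) then provides $K'\ge\max(K,8)$ such that 2.7 holds for some $j\le K'$ whenever $k\ge K'$ and $a_{k+1},\dots,a_{k+K'}\le K^2$.

Fix $n$ and put $b_k=\min(a_{k+1},n/q_k)$. To certain indices $k\ge K'$ we attach a length $n_k$ and a weight $\ell_k$.

If $b_k\ge K^2$, put $\ell_k=\lfloor b_k/K^2\rfloor$ and $n_k=\ell_kjq_k$, where $j\le K$ is as in 2.7. By 2.1,
$$\|\Phi_{n_k}-\ell_k\Phi_{jq_k}\|_1\le\ell_kB+\ell_k\cdot\ell_kj\|q_k\alpha\|\cdot Bjq_k\le2B\ell_k.$$

Otherwise, if $q_{k+K'}\le n$ and $a_{k+1},\dots,a_{k+K'}\le K^2$, put $\ell_k=1$ and $n_k=jq_k$, where $j\le K'$ is as in 2.7.

In both cases
$$\|\Phi_{n_k}\|_1\ge10B\ell_k,\qquad q_k\le n_k\le\min(n,K'q_{k+1}),\qquad\|n_k\alpha\|\le K'/q_k.$$
If $k\ge K'$ and $q_{k+K'}\le n$, then at least one of $k,\dots,k+K'-1$ has received a weight. Hence $\sum\ell_k\ge c\Delta(n)-C$, with $c$ and $C$ independent of $n$.

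Keep only the indices in the heaviest residue class modulo a large integer depending on $K'$. The last inequality persists with new constants. Because $q_k$ grows geometrically, we now also have
$$\sum n_k\le2n,\qquad n_k\sum_{k'>k}\|n_{k'}\alpha\|\le1.$$

Let $\varphi_k(x,t)$ be $\Phi_{n_k}(x,t)$ minus the variation of $\Phi_{n_k}(\cdot,t)$ on $[x-1/n_k,x+1/n_k]$, and put $\Psi=\sum(\varphi_k^+-B)$. Given $(x,t)$, let $m$ be the sum of those $n_k$ for which $\varphi_k(x,t)>0$. Split $\Phi_m$ by 2.1, taking the longest piece first. The piece of length $n_k$ is then evaluated within $1/n_k$ of $x$, and therefore
$$\max_{m\le2n}\Phi_m(x,t)\ge\Psi(x,t).$$
Moreover $\iint\varphi_k^+\ge\frac12(\|\Phi_{n_k}\|_1-B)-2B$, so that $\iint\Psi\ge B\sum\ell_k$. The first assertion follows, because passing from $m\le n$ to $m\le2n$ at most doubles $\max\|\Phi_m\|_\infty$ and adds $B$.

For the second assertion take $n=q$. Since $\operatorname{Var}_x\Psi\le6Bq$, there is $0\le j<q$ with $\Psi(x+j\alpha,t)\ge\int\Psi(x',t)\,dx'-6B$. By 2.1, the left side is at most $2\max_{m\le3q}|\Phi_m(x,t)|+B$. Now integrate over $t$. ∎

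## 3. Stationary cross ratios

We now prove an abstract rigidity theorem, which will be used to rule out 2.6. Put
$$\chi(w_1,w_2,w_3,w_4)=\frac{(w_1-w_2)(w_3-w_4)}{(w_1-w_3)(w_2-w_4)}.$$
Let $I=\mathbb Z\times\{0,1\}$. We identify $j\in\mathbb Z$ with $(j,0)$, and write $a+j$ for translation of the first coordinate.

Suppose we are given $\tau\in[0,1]$ and real numbers $\xi_a$, $a\in I$, that are distinct modulo $1$. The associated *configuration* consists of the following coordinates:

- the number $\tau$;
- the integers $\nu(j,j')=\lfloor\xi_{j'}-\xi_j\rfloor$, for $j,j'\in\mathbb Z$;
- the cyclic orientation of each triple of the points $e(\xi_a)$;
- the cross ratios $X(a,b,c,d)=\chi(e(\xi_a),e(\xi_b),e(\xi_c),e(\xi_d))\in\mathbb{RP}^1$.

Let $\Omega$ be the closure of the set of configurations in the product of the coordinate spaces. A point of $\Omega$ still orders $I$ cyclically, but its cross ratios may degenerate to $0$, $1$ or $\infty$. The substitution $\xi_a\to\xi_{a+1}$ induces a homeomorphism $S$ of $\Omega$ that fixes $\tau$.

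**Theorem 3.1.** *Let $P$ be an $S$-invariant probability measure on $\Omega$. Suppose that*
$$\sup_{j\ge1}\mathbb E|\nu(0,j)-j\tau|<\infty,\tag{3.2}$$
*and that for every $G\in L^1(P)$ and every integer $r\ne0$,*
$$\frac1J\sum_{0\le j<J}e(rj\tau)\,G\circ S^j\to0\quad\text{in }L^1(P).\tag{3.3}$$
*Then there are measurable functions $\eta_a:\Omega\to\mathbb T$ with $\eta_{a+j}=j\tau+\eta_a\circ S^j$ such that, almost surely,*
$$X(a,b,c,d)=\chi(e(\eta_a),e(\eta_b),e(\eta_c),e(\eta_d))\tag{3.4}$$
*whenever $\eta_a,\eta_b,\eta_c,\eta_d$ are distinct. Moreover, for $a,b\in I$ and $0<\gamma<1/2$,*
$$\frac1J\sum_{0\le j<J}P(\|\eta_{a+j}-\eta_b\|\le\gamma)\to2\gamma.\tag{3.5}$$

*Proof.* We first construct $\eta$. For $a\ne b$, consider the proportion of $j\in\{1,\dots,J\}$ for which $(a,j,b)$ is positively oriented. Along a subsequence of $J$, all these functions converge weakly in $L^2(P)$, to limits $\sigma(a,b)\in[0,1]$. Put $\sigma(a,a)=0$.

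Almost surely $\sigma(a,b)\circ S=\sigma(a+1,b+1)$. For distinct $a,b,c$ we also have
$$\sigma(a,b)+\sigma(b,a)=1,\qquad\sigma(a,c)=\sigma(a,b)+\sigma(b,c)-\epsilon,$$
where $\epsilon=0$ if $(a,b,c)$ is positively oriented and $\epsilon=1$ otherwise. On $\mathbb Z$, the function $\nu$ satisfies the second identity with $+\epsilon$ in place of $-\epsilon$. Thus $\nu+\sigma$ is additive, and
$$\phi_j:=\nu(0,j)+\sigma(0,j)-j\tau=\sum_{0\le i<j}\phi_1\circ S^i.$$

By 3.2, the functions $g_J=-J^{-1}\sum_{j<J}\phi_j$ are bounded in $L^1$, and $g_J\circ S-g_J=\phi_1-\phi_J/J\to\phi_1$ in $L^1$. Komlós's theorem [15] says that a bounded sequence in $L^1$ has a subsequence whose Cesàro means converge almost everywhere to an integrable function. Hence $\phi_1=g\circ S-g$ for some $g$.

Define $\eta_a=g+\sigma(0,a)$ modulo $1$. Then $\eta_b-\eta_a=\sigma(a,b)$ modulo $1$, so $\eta$ weakly preserves the cyclic order. Also $\eta_{a+j}=j\tau+\eta_a\circ S^j$. Applying 3.3 to $G=e(r\eta_a)$ and using Weyl's criterion, we obtain 3.5. We also see that the $\eta_j$ are almost surely dense in $\mathbb T$.

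It remains to prove 3.4. A *box* is a quadruple $(a,b,c,d)$ in positive cyclic order whose $\eta$'s are distinct. Its *shadow* is $[\eta_a,\eta_b]\times[\eta_c,\eta_d]$, and its *mass* is
$$\Lambda(a,b,c,d)=-\log(1-X(a,b,c,d))\in[0,\infty].$$
For an actual configuration, this expression is the measure of $[\xi_a,\xi_b]\times[\xi_c,\xi_d]$ with respect to $\pi^2ds\,ds'/\sin^2\pi(s-s')$. Passing to the limit gives three rules.

- If the interiors of finitely many shadows cover another shadow, their total mass is at least its mass.
- If finitely many disjoint shadows lie in the interior of another shadow, their total mass is at most its mass.
- Ptolemy's identity holds:

$$e^{-\Lambda(a,b,c,d)}+e^{-\Lambda(b,c,d,a)}=1.\tag{3.6}$$

Let $Q$ be a product of two disjoint closed arcs, which may be single points. Let $\Lambda^*(Q)$ be the infimum of the masses of the shadows containing $Q$ in their interior. Write $Q+u$ for the result of rotating both arcs by $u$.

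*$\Lambda^*$ is rotation invariant.* We have $\Lambda^*(Q)\circ S=\Lambda^*(Q+\tau)$. So the $r$th Fourier coefficient $c_r$ of $u\mapsto\exp(-\Lambda^*(Q+u))$ satisfies $c_r\circ S=e(r\tau)c_r$, and by 3.3 it vanishes for $r\ne0$. Hence, almost surely, for every $Q'$ with rational corners the function $u\mapsto\Lambda^*(Q'+u)$ has a constant value $c(Q')$ almost everywhere. For arbitrary $Q$ and $u$, the definition of $\Lambda^*$ shows that $\Lambda^*(Q+u)$ is the infimum of $c(Q')$ over those $Q'$ that contain $Q$ in their interior. This does not depend on $u$.

*All masses are finite.* Suppose that $\Lambda^*$ is infinite at a single point $(s,s')$. Then it is also infinite at $(s+u,s'+u)$. Take $u>0$ small, and choose $a,b,c,d$ so that
$$\eta_a,\ s,\ \eta_b,\ s+u,\ \eta_c,\ s',\ \eta_d,\ s'+u$$
are distinct and in cyclic order. Both masses in 3.6 are then infinite, which is impossible. So every point has a neighborhood of finite mass, and compactness proves the claim. By 3.6, all masses are also positive.

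*If one of the arcs of $Q$ is a point, then $\Lambda^*(Q)=0$.* Indeed, arbitrarily many disjoint rotates of $Q$ fit inside one fixed shadow, and they all have the same $\Lambda^*$.

The sides of any rectangle can therefore be covered by shadows of arbitrarily small mass. Hence the mass of a box is $\Lambda^*$ of its shadow, and $\Lambda^*$ depends continuously on the corners. We conclude that
$$X(a,b,c,d)=Y(\eta_a,\eta_b,\eta_c,\eta_d),$$
where $Y$ is a continuous, rotation invariant function on quadruples of distinct points of $\mathbb T$ that omits the values $0,1,\infty$.

By density, $Y$ obeys the algebraic identities of a cross ratio. Sending three fixed points to $0,1,\infty$, we get a continuous injection $p:\mathbb T\to\mathbb{RP}^1$ with $Y=\chi\circ p$, and $p$ is necessarily a homeomorphism. The maps $p(s)\mapsto p(s+u)$ preserve cross ratios, so they form a circle subgroup of $PSL_2(\mathbb R)$. Every such subgroup is conjugate to the rotation group. Thus $p$ is the composition of $s\mapsto e(\pm s)$ with a Möbius map, which proves 3.4. ∎

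## 4. Analytic diagonals

Let $d$ be as in 1.2, where $v$ is real on $\mathbb T$ and holomorphic near the strip $|\operatorname{Im}z|\le h$. We write $T_n(x)$ and $N_n(x,E)$. Put
$$A(z)=\begin{pmatrix}E-v(z)&-1\\1&0\end{pmatrix},\qquad A_n(z)=A(z+n\alpha)\cdots A(z+\alpha),$$
$$L(E,y)=\lim_{n\to\infty}\frac1n\int\log\|A_n(x+iy)\|\,dx.$$
An energy $E\in\Sigma$ is *subcritical* if $L(E,y)=0$ for all small $y$. Let $\Sigma_0$ be the set of subcritical energies.

We use two published results. The first is the Thouless formula [5], $\int\log|E-E'|\,d\mu(E')=L(E,0)\ge0$. The second is Avila's theorem [3] that the convex function $y\mapsto L(E,y)$ has right derivatives in $2\pi\mathbb Z$. Since this function is also even and nonnegative, we have
$$E\in\Sigma\setminus\Sigma_0\ \Longrightarrow\ L(E,y)\ge y\ \text{ for all small }y>0.\tag{4.1}$$

Let $f$ be periodic and holomorphic on the strip, and real on $\mathbb R$. Put
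$$\kappa(f)=1+\log\frac{\max_{|\operatorname{Im}z|\le h}|f|}{|f(0)|}.$$
By Jensen's formula, $f$ has at most $C\kappa(f)$ zeros per period in $|\operatorname{Im}z|\le h/2$, where $C$ depends only on $h$.

Suppose $f$ and $g$ are two such functions, both bounded by $M$ on the strip. Count the zeros of $f\cos\theta-g\sin\theta$ and integrate over $\theta\in(0,\pi)$. This shows that the path $x\mapsto[f(x):g(x)]$ in $\mathbb{RP}^1$ has
$$\text{length}\le C\Big(1+\log\frac M{\max(|f(0)|,|g(0)|)}\Big).\tag{4.2}$$

**Proposition 4.3.** *There is a constant $B$, depending only on $v$, with the following property. For each $E\in\Sigma$ there is an almost additive sequence $\Phi_n(\cdot,E)$, with constant $B$, such that*
$$|\Phi_n(x,E)+N_n(x,E)-nN(E)|\le1,\qquad\operatorname{Var}\Phi_n\le C_h\Big(1+\max_{|\operatorname{Im}z|\le h}\log\|A_n(z)\|\Big).$$
*If $v$ is a nonconstant trigonometric polynomial, one may take $B=4\deg v$.*

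*Proof.* Let $\Pi_j$ be the projection onto $e_j$. Expanding the determinant gives
$$g_n(x):=\det(E-T_n(x)+i\Pi_1+i\Pi_n)=\operatorname{tr}A_n(x)+i\big(A_n(x)_{21}-A_n(x)_{12}\big).$$
For real $E$ we have $|g_n|^2=\|A_n\|_{HS}^2+2\ge4$. So the zeros of $g_n$, as a polynomial in $E$, lie in the open lower half plane. Let $\pi F_n(x,E)$ be the sum of the arguments, taken in $(0,\pi)$, of its linear factors.

For $\operatorname{Im}E>0$, each of the two rank one additions multiplies the determinant by a number with positive real part. Each therefore changes the argument by less than $\pi/2$. Letting $E$ tend to the real axis, we obtain $|F_n-(n-N_n)|\le1$.

Deleting one symmetric pair of off-diagonal entries changes an eigenvalue count by at most $1$. So $F_n$ satisfies the first inequality of 2.1 with constant $4$. Since $n^{-1}\int F_n\to1-N(E)$, it follows that $|\int F_n-n(1-N(E))|\le4$. Put $\Phi_n=F_n-n(1-N(E))$.

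The bound on the variation is 4.2, applied to the real and imaginary parts of $g_n$. If $v$ is a trigonometric polynomial, then $g_n$ crosses almost every line through the origin at most $2n\deg v$ times. In that case $\operatorname{Var}\Phi_n\le2n\deg v$. ∎

We also need to control holomorphic functions on small discs. Let $\mathcal U(K)$ be the set of functions
$$U(w)=\sum_j\pm\log|w-w_j|+H(w),\qquad|w|<4,$$
with the following properties. There are at most $K$ points $w_j$, all with $|w_j|\le5$. The function $H$ is harmonic, with second derivatives bounded by $K$. Both $H$ and the signed family $(w_j)$ are invariant under complex conjugation.

**Proposition 4.4.**

1. *Let $f$ be as above and let $y>0$ be small in terms of $h$. Then $w\mapsto\log|f(x+yw)|$ belongs to $\mathcal U(K(x))$, where $\int K(x)\,dx\le C\kappa(f)y$.*
2. *If $U\in\mathcal U(K)$ and $|U|\le D$ on at least half of $[-1,1]$, then $\int_{-2}^2|U(s+i)|\,ds\le C(D+K)$.*
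3. *For each $K$ there is $\delta>0$ such that, if $U\in\mathcal U(K)$ and $|U|\le\delta$ on at least half of $[-1,1]$, then $\int_{-2}^2|U(s+i)|\,ds\le1$.*

*Proof.* For (1), write $\log|f|=\sum\log|\sin\pi(z-\zeta)|+H_0$, where $\zeta$ runs over the zeros in one period of $|\operatorname{Im}z|\le h/2$. The maximum principle on the full strip gives $H_0\le H_0(0)+C\kappa(f)$. By Harnack's inequality, the second derivatives of $H_0$ are $O(\kappa(f))$ on $|\operatorname{Im}z|\le h/4$.

Take for the $w_j$ the rescaled zeros within distance $5y$ of $x$, and absorb everything else into $H$. Then $H_0$ contributes $O(\kappa(f)y^2)$ to $K(x)$. Each zero $\zeta$ contributes $O(\min(1,y^2/\|x-\operatorname{Re}\zeta\|^2))$, whose integral over $x$ is $O(y)$.

For (2), symmetry gives $H(w)=c_0+c_1\operatorname{Re}w+O(K)$. Integrating over the set where $|U|\le D$ gives $|c_0|+|c_1|\le C(D+K)$, and the assertion follows.

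If (3) fails, take counterexamples with $\delta\to0$. By the proof of (2), a subsequence converges in $L^1$ on both segments to some $U\in\mathcal U(K)$. This limit vanishes on a real set of positive measure. But $U=\log|X|$ for a meromorphic function $X$ that is real on the real axis. Hence $X^2\equiv1$ and $U\equiv0$, a contradiction. ∎

Parametrize the energy by $t\in(0,1)$, choosing $E(t)\in\Sigma$ with $1-N(E(t))=t$. This map is strictly decreasing and carries Lebesgue measure to $\mu$.

**Theorem 4.5.** *If $\mu(\Sigma_0)<1$, then the family $\Phi_n(x,E(t))$ satisfies the assumption of Proposition 2.5.*

*Proof.* Suppose that 2.6 holds along an admissible sequence, and write $q=q_{k_l}$. By 4.1, there are $y_0>0$ and a set $\mathcal E\subset(0,1)$ of positive measure such that $L(E(t),y)\ge y$ for $t\in\mathcal E$ and $0<y\le y_0$. We will contradict this in four steps.

**Step 1: the limit measure.** Let $\psi_m\in\mathbb R^2$ solve the equation $T\psi=E\psi$ at phase $x$, with $\det(\psi_m,\psi_{m+1})=1$. Let $\pi\xi(m)$ be the argument of $\psi_m$, chosen with increments in $(0,\pi)$. Put $W(a,b)=\det(\psi_a,\psi_b)$.

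For $a<b$, the function $W(a,b)$ is the characteristic polynomial of the compression of $T$ to the sites strictly between $a$ and $b$. When $W(a,b)\ne0$, Sturm's oscillation theorem says that $\lfloor\xi(b)-\xi(a)\rfloor$ is the number of eigenvalues of this compression above $E$. The cross ratios of the points $e(\xi(m))$ are
$$\frac{W(a,b)W(c,d)}{W(a,c)W(b,d)},$$
and their orientations are determined by the signs of $W$. By the Thouless formula, $\log|W(a,b)|$ at $x=0$ has nonnegative integral over $t$. Hence
$$\int\kappa(W(a,b))\,dt\le C|a-b|.\tag{4.6}$$

Choose $x\in\mathbb T$, $t\in(0,1)$ and $\beta\in\{1,\dots,q-1\}$ independently and uniformly. Form the configuration
$$\tau=qt-\lfloor qt\rfloor,\qquad\xi_{(j,\epsilon)}=\xi(jq+\epsilon\beta)-j\lfloor qt\rfloor,$$
and let $P_l$ be its law. The map $S$ corresponds to $x\mapsto x+q\alpha$, so $P_l$ is invariant. By 2.6, $\mathbb E|\nu(0,j)-j\tau|\le M+2$ for $j\le l$. The laws are therefore tight. After passing to a subsequence, they converge weakly to an invariant measure $P$ satisfying 3.2.

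Call $G$ a *test function* if it is a bounded Lipschitz function of finitely many coordinates. Test functions are dense in $L^1(P)$. Regarded as a function of $(x,t,\beta)$, a test function satisfies
$$\mathbb E\operatorname{Var}_xG\le C_Gq,\qquad\mathbb E\operatorname{Var}_tG\le C_Gq.\tag{4.7}$$
Indeed, the discrete coordinates change only at zeros of some $W$ or at jumps of $\lfloor qt\rfloor$. The first bound therefore follows from 4.6, 4.2 and the Thouless formula. The second holds because each $W$ involved has degree $O(q)$ in $E$, and $E(t)$ is monotone. Both bounds hold for $G\circ S^j$ with the same constant.

To verify 3.3, divide $(0,1)$ into equal intervals of length $1/(q\lceil\sqrt J\rceil)$. On each interval, freeze the variable $t$ in the factors $G\circ S^j$. By 4.7, this changes the average in 3.3 by $O(J^{-1/2})$ in $L^1(P_l)$.

The frozen average is a trigonometric polynomial in $qt$ with $J$ coefficients, each of size $O(1/J)$. Parseval's identity over a full period shows that its mean square on the short interval is $O(J^{-1/2})$. So the average in 3.3 has norm $O(J^{-1/4})$, uniformly in $l$. This estimate passes to $P$, and density gives 3.3. Thus Theorem 3.1 applies.

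**Step 2: a change of frame.** Fix $\gamma>0$, small in terms of the measure of $\mathcal E$. Below, $O(\gamma)$ denotes an absolute multiple of $\gamma$. Say that a list of indices is *separated* if its $\eta$'s are at mutual distance greater than $\gamma$. By 3.4, the cross ratios of a separated list satisfy $|\log|X||\le D$, where $D$ depends only on $\gamma$.

Using 3.5 and stationarity, choose positive integers $j_1$, $j_2$, $j_3$ in turn so that the six indices in
$$\Theta=(0,j_1,j_2),\qquad\Theta'=\big((j_3,1),(j_3+j_1,1),(j_3+j_2,1)\big)$$
are separated outside an event of probability $O(\gamma)$. By 3.5 again, the same is true of the six indices in $\Theta$ and $\Theta+j$, if $j$ is uniform in $[0,2J)$ and $J$ is large.

For complex $z$, let $\zeta_m(z)\in\mathbb{CP}^1$ be the line through $A_m(z)^{-1}\binom10$. The cross ratios of these points are the same quotients of $W$'s as before. Let $Z(z)\in PSL_2(\mathbb C)$ send $\zeta_0,\zeta_{j_1q},\zeta_{j_2q}$ to $0,1,\infty$. For almost every $t$, it is defined at all but finitely many points of each horizontal circle. Put
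$$\rho_m(z)=\log\|Z(z+m\alpha)A_m(z)Z(z)^{-1}\|\ge0.$$
Then
$$\rho_{m+m'}(z)\le\rho_m(z)+\rho_{m'}(z+m\alpha),\tag{4.8}$$
and $\rho_m(x+iy)/m\to L(E,y)$ in measure, by the Furstenberg–Kesten theorem. We also have
$$\rho_m\le C\Big(1+\sum|\log|X||\Big),\tag{4.9}$$
where the sum runs over the cross ratios of the six points $\zeta_a,\zeta_{m+a}$ with $a=0,j_1q,j_2q$.

To prove 4.9, let $w_1,w_2,w_3$ be the images of the three points $\zeta_{m+a}$ under $Z(z)$. The matrix defining $\rho_m$ sends them to $0,1,\infty$, so it is the map
$$w\mapsto\frac{(w-w_1)(w_2-w_3)}{(w-w_3)(w_2-w_1)}.$$
The numbers $w_i$ and $1-w_i/w_j$ are among the cross ratios. They bound the coefficients of this map from above and its determinant from below, which gives 4.9.

**Step 3: bounds at complex phases.** Let $R$ be a large integer. In case (B) put $J=R$. In case (A), $J\ge R$ will be chosen large in terms of $R$. The index $l$ is taken large last. Put
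$$n=Jq,\qquad y=R/n\le1/q,\qquad\bar\rho_m(x)=\int_{-2}^2\rho_m(x+y(s+i))\,ds.$$
We claim that there is $D'$, *independent of $R$*, such that for $m$ uniform in $[1,2n)$,
$$\operatorname{Prob}\big(\bar\rho_m(x)>D'\big)=O(\gamma).\tag{4.10}$$
All but a proportion $O(\gamma)$ of these $m$ have the form $jq+(j_3q+\beta)$, with $0\le j<2J$ and $0<\beta<q$. By 4.8 and 4.9, it suffices to bound $\int_{-2}^2|U(s+i)|\,ds$ outside probability $O(\gamma)$, where
$$U(w)=\log|X(x+yw)|$$
and $X$ is a cross ratio of either $(\Theta,\Theta')$ or $(\Theta,\Theta+j)$.

First consider $(\Theta,\Theta')$. By 4.6, Proposition 4.4(1) and $qy\le1$, we have $U\in\mathcal U(K_1)$ outside probability $\gamma$, with $K_1$ independent of $R$ and $J$. By weak convergence, for each real $s$ we have $|U(s)|<D+1$ outside probability $O(\gamma)$. By Markov's inequality, outside probability $O(\gamma)$ this bound holds on half of $[-1,1]$. Proposition 4.4(2) now gives what is required.

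Next consider $(\Theta,\Theta+j)$. Here $U\in\mathcal U(K_2)$ outside probability $\gamma$, where $K_2=CR/\gamma$. Let $\delta$ correspond to $K_2$ in Proposition 4.4(3). It is enough to show that, for each $s\in[-1,1]$,
$$|U(0)|<D+1\quad\text{and}\quad|U(s)-U(0)|\le\delta\qquad\text{outside probability }O(\gamma).\tag{4.11}$$
For then Markov's inequality and Proposition 4.4(3), applied to $U-U(0)$, bound the integral by $4D+5$.

The first part of 4.11 follows from weak convergence. For the second, let $\delta'>0$ be small in terms of $\delta$ and $\gamma$. Choose a test function $G$ within $\gamma\delta'$ of $e(\eta_0)$ in $L^1(P)$; it does not depend on $J$. For $a\in\mathbb Z$, the function $G_a=e(a\tau)\,G\circ S^a$ is equally close to $e(\eta_a)$.

By 3.4, the following event fails with $P$-probability $O(\gamma)$, on average over $j$: there are six $\gamma$-separated points on the unit circle which lie within $\delta'$ of the six numbers $G_a$, and whose values of $\log|\chi|$ lie within $\delta'$ of the corresponding values of $\log|X|$. This event is open in $\Omega$. So for large $l$ it holds at both phases $x$ and $x+ys$, outside probability $O(\gamma)$. If in addition
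$$|G_a(x+ys)-G_a(x)|\le\delta'\quad\text{for all six }a,\tag{4.12}$$
then uniform continuity of $\log|\chi|$ on separated quadruples gives $|U(s)-U(0)|\le\delta$.

In case (A), 4.7 bounds the mean of the left side of 4.12 by $C_Gqy=C_GR/J$. So 4.12 holds outside probability $O(\gamma)$ once $J$ is large.

In case (B), every test function satisfies
$$\int|G\circ S-G|\,dP_l\le C_Gq\|q\alpha\|\le C_G/a_{k_l+1}\to0.$$
Thus $S$ acts trivially on $L^1(P)$, and $\eta_a=a\tau+\eta_0$ for $a\in\mathbb Z$. Since cross ratios are invariant under rotation, we may use $G_a=e(a\tau)$ in the argument above. These numbers do not depend on $x$, so 4.12 is trivial. This proves 4.11, and hence 4.10.

**Step 4: a path of slow growth.** Fix $t\in\mathcal E$ for which $Z$ is defined and the conditional probability in 4.10 is $O(\gamma)/|\mathcal E|$.

There is a denominator $q'$ with $1/y\le q'\le n$. In case (B) take $q'=q$. In case (A) such a denominator exists once $R\ge\bar a+1$ and $l$ is large. Divide any $n$ consecutive integers into at most $2n/q'$ blocks of length at most $q'$. The separation property then shows that the corresponding arcs $[m\alpha-y,m\alpha+y]$ cover no point more than $10ny$ times.

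Let $I_p=(pn,(p+1)n]\cap\mathbb Z$. Call a pair $(m,m')\in I_p\times I_{p+1}$ *bad* if
$$\int_{-1}^1\rho_{m'-m}(m\alpha+y(s+i))\,ds>D'.$$
For a bad pair, $\bar\rho_{m'-m}>D'$ on the whole arc $[m\alpha-y,m\alpha+y]$. So for every $p$ the number of bad pairs is at most
$$5n\sum_{1\le m<2n}\big|\{x:\bar\rho_m(x)>D'\}\big|<\frac{n^2}{16},$$
by the choice of $\gamma$.

Consequently, more than three quarters of the elements of each $I_p$ have fewer than $n/4$ bad successors. Each such element has a successor of the same kind with which it forms a pair that is not bad. We obtain an infinite sequence $m_p\in I_p$ in which no consecutive pair is bad. By 4.8,
$$\int_{-1}^1\rho_{m_p-m_0}(m_0\alpha+y(s+i))\,ds\le pD'.$$
Divide by $m_p-m_0\sim pn$ and apply Fatou's lemma. This gives $2L(E(t),y)\le D'/n$. But $L(E(t),y)\ge y=R/n$, which is a contradiction when $R>D'$. ∎

## 5. Applications

We can now determine the rate in 1.3. For the diagonal 1.2, put
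$$D_n(E)=\max_{m\le n}\,\sup_x|N_m(x,E)-mN(E)|.$$

**Theorem 5.1.** *Let $v$ be real analytic and let $\alpha$ be irrational.*

**(a)** *For all $n$ and $E$ we have $D_n(E)\le C\Delta(n)$, where $C$ depends only on $v$. If $v$ is a nonconstant trigonometric polynomial, one may take $C=400\deg v$.*

**(b)** *If $\mu(\Sigma_0)<1$, there is $c=c(v,\alpha)>0$ such that $\int D_n\,d\mu\ge c\Delta(n)$ for all $n$. Moreover, for every phase $x$,*
$$\limsup_{n\to\infty}\frac{\sup_E|N_n(x,E)-nN(E)|}{\Delta(n)}>0.$$

**(c)** *If $\mu(\Sigma_0)=1$, then $\int D_n\,d\mu=o(\Delta(n))$. If $\Sigma_0=\Sigma$, then $\sup_ED_n(E)=o(\Delta(n))$.*

*Proof.* On each component of $\mathbb R\setminus\Sigma$, the function $N$ is constant and $N_n$ is monotone. So it suffices to consider $E\in\Sigma$. Part (a) then follows from Propositions 2.2 and 4.3.

For large $n$, part (b) follows from Proposition 2.5 and Theorem 4.5. For the assertion about a fixed phase, note that $\Delta(3q)\le\Delta(q)+C$. For the remaining finitely many $n$, use $D_n(E)\ge\|N(E)\|$, whose integral with respect to $\mu$ is $1/4$.

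For (c), we show that $D_n=o(\Delta(n))$ uniformly on each compact subset of $\Sigma_0$. Both assertions follow from this, the first by dominated convergence and (a).

Let $E_0\in\Sigma_0$, and choose $0<h'\le h$ with $L(E_0,h')=0$. Given $\varepsilon'>0$, subadditivity and unique ergodicity provide $m$ with $\log\|A_m(x+ih')\|<\varepsilon'm$ for all $x$. This inequality persists for $E$ near $E_0$. By symmetry, the maximum principle and submultiplicativity, we get $\log\|A_m\|\le\varepsilon'm+C$ on $|\operatorname{Im}z|\le h'$, for all $m$ and all such $E$.

Now use Proposition 4.3 with $h'$ in place of $h$, together with compactness. For every $0<\varepsilon<1$ we obtain a denominator $p_0$ such that
$$\operatorname{Var}\Phi_m\le\varepsilon\max(m,p_0)$$
for all $m$ and all $E$ in the compact set.

Let $p_{i+1}$ be the largest denominator not exceeding $\min(n,p_i/\sqrt\varepsilon)$, if that is greater than $p_i$. Otherwise let it be the next denominator after $p_i$. Stop at the largest denominator $p_r\le n$. Then $p_{i+2}>p_i/\sqrt\varepsilon$, so
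$$r\le2+\frac{4\log n}{\log(1/\varepsilon)}.$$
Each ratio $p_{i+1}/p_i$ is at most $\varepsilon^{-1/2}$ or at most twice a term of 1.4, and no term is used twice. Proposition 2.2 gives
$$\|\Phi_n\|_\infty\le C_\varepsilon+32(r+1)(B+1)+64\,\varepsilon\,\Delta(n).$$
Since $\log n\le\Delta(n)$ and $\varepsilon$ is arbitrary, the proof is complete. ∎

**Corollary 5.2.** *Let $v(x)=2\lambda\cos2\pi x$ and let $\alpha$ be irrational. If $|\lambda|\ge1$, then*
$$c\Delta(n)\le\sup_ED_n(E)\le400\,\Delta(n)\qquad\text{for all }n,$$
*with $c=c(\lambda,\alpha)>0$. If $|\lambda|<1$, then $\sup_ED_n(E)=o(\Delta(n))$.*

*Proof.* Herman's subharmonicity argument [11] gives $L(E,y)\ge\log|\lambda|+2\pi|y|$. So $\Sigma_0$ is empty when $|\lambda|\ge1$. Avila [3] showed that $L(E,y)=\max(0,\log|\lambda|+2\pi|y|)$ for $E\in\Sigma$. So $\Sigma_0=\Sigma$ when $|\lambda|<1$. ∎

Finally, let $d$ be an arbitrary real almost periodic sequence. Let $r_m$ be the least number $r$ such that any $m$ consecutive integers contain a $p$ with $\sup_j|d_{j+p}-d_j|\le r$. Bohr's definition of almost periodicity says exactly that $r_m$ decreases to $0$.

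**Theorem 5.3.** *For every real almost periodic $d$, every $n$, and every $f$ with Lipschitz constant $1$,*
$$\Big|\sum_{j=1}^nf(\lambda_j^n)-n\int f\,d\mu\Big|\le\int|N_n-nN|\,dE\le6+4\log_2n+4\sum_{m=1}^nr_m.$$

*Proof.* The first inequality is integration by parts. For the second, recall Lidskii's inequality: the $L^1$ distance between the counting functions of two Hermitian matrices is at most the trace norm of their difference. Let $\omega_j$ be the supremum of this distance over all pairs of compressions of $T$ to intervals of equal length at most $2^j$. Then $\omega_0\le r_1$.

Consider intervals $(a,a+n]$ and $(b,b+n]$ with $2^{j-1}<n\le2^j$. Choose $0\le k<2^{j-1}$ so that translation by $a+k-b$ changes $d$ by at most $r_{2^{j-1}}$. Cut the first $k$ sites from the first interval and the last $k$ sites from the second. Each cut has trace norm at most $2$. The two pieces of length $n-k$ differ by at most $nr_{2^{j-1}}$ in trace norm, and the two remaining pieces have length $k$. Hence
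$$\omega_j\le4+2^jr_{2^{j-1}}+\omega_{j-1}.$$
Since $r_m$ is nonincreasing, this gives $\omega_j\le4j+4\sum_{m\le n}r_m$ for $j=\lceil\log_2n\rceil$.

Now cut $T_{Kn}$ into $K$ pieces of length $n$. It follows that $\int|N_n-N_{Kn}/K|\,dE\le\omega_j+2$. Let $K\to\infty$ and use 1.3. ∎

**Remarks.** Theorem 5.1(a) turns a single computed matrix into a guaranteed enclosure of $\mu$. Integration by parts gives, for every continuous $f$ of bounded variation on $\mathbb R$,
$$\Big|\frac1n\sum_jf(\lambda_j^n)-\int f\,d\mu\Big|\le C\operatorname{Var}(f)\,\frac{\Delta(n)}n.$$
For the harmonic oscillator at the golden mean, the uniform error in the distribution function is therefore $O(n^{-1}\log n)$. By 5.1(b) this cannot be replaced by $o(n^{-1}\log n)$, even at the single phase $x=0$. Part (b) also applies whenever $L(E,0)>0$ at one point of $\Sigma$, because $L(\cdot,0)$ is continuous [8].

The sum in Theorem 5.3 is of the right order when $r_m$ decays like a power. Let $\alpha$ be the golden mean, let $0<s<1$, and take $v(x)=\sum_kq_k^{-s}\cos2\pi q_kx$. This function is Hölder continuous of exponent $s$, so $r_m=O(m^{-s})$ and the bound is $O(n^{1-s})$. The Fourier coefficient of $\operatorname{tr}T_n(x)$ at the first denominator exceeding $2n$ has modulus at least $cn^{1-s}$. So for each $n$, some phase attains this order with $f(E)=E$.

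Two questions are not settled here. First, when $\Sigma\setminus\Sigma_0$ is nonempty but has $\mu$-measure zero, Theorem 5.1 shows that the average of $D_n$ is $o(\Delta(n))$ but does not decide whether its supremum is. Second, formula 2.3 shows that when $n$ is a denominator the error is bounded on average over the phase, so denominators are the natural sizes to use in a computation. We do not know whether it is then bounded at every phase, as it is for monotone potentials [13].
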